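# Whispering Gallery Families and Doubly Exponential Growth of Periodic Orbits in the Cardioid Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We determine the accumulation points of the length spectrum of the cardioid billiard and the growth of the spectrum away from them. Long whispering gallery passages obey a sharp pruning rule: passages with $m$ and $n\ge m$ reflections can follow each other if $n<(K-\varepsilon)m^3$ and cannot if $n>(K+\varepsilon)m^3$. The constant $K$ is obtained from a recursion at the cusp. This proves a corrected form of the conjecture of Bäcker and Dullin on accumulating families. The lengths accumulate exactly at the multiples of 12, and we find the asymptotics of the counting function at each of them. Even when neighbourhoods of these points are removed, the number $\mathcal N(L)$ of periodic orbits up to length $L$ does not follow the expected exponential law. It satisfies $\log\log\mathcal N(L)=\frac{\log3}{24}L+O(1)$. If at most $M$ consecutive equal symbols are admitted, the growth exponent is $\frac1{12}\log 2M+o(1)$.

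# 1 Introduction

Periodic orbit theory [1] orders the orbits of a chaotic system by their length $l$, and their number is expected to grow like $e^{\tau l}/\tau l$. For non-degenerate semi-dispersing billiards an exponential upper bound is a theorem [2]. A focusing wall can carry whispering gallery families, which make the counting function infinite. One then hopes to recover the exponential law by setting these families aside. We show that for the cardioid this fails.

The cardioid is the last member of Robnik's family [3], and its billiard is hyperbolic and ergodic [4, 5, 6]. A coding by two letters $A,B$ was found by Bäcker and Dullin [7] and by Bruus and Whelan [8]. Both papers observed that the orbits $\overline{A^nBB}$ accumulate at length 12. Bäcker and Chernov [9] proved that the partition is generating. Dullin [10] developed the variational principle, by which the orbit with a given code is found as a maximum of the length; see also [11]. It does not say for which codes the maximum is a physical orbit.

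In [7, sec. 4.2] the blocks
$$F_n=AB^nA,\qquad G_n=BA^nB$$
are introduced. From a numerically computed pruning front it is argued there that every sequence of blocks gives an accumulating family when the indices tend to infinity together, and that the other short families are eventually pruned. In [7, sec. 5.2] the orbits with more than five consecutive equal letters are discarded, and the exponential law is fitted with $\tau\approx0.345$. To our knowledge these questions have had no rigorous treatment since.

We prove that adjacent blocks obey a cubic law with a sharp constant (Theorem 1). Thus the families of [7] exist when their indices are comparable, while for instance $\overline{G_mG_{m^4}}$ is pruned for large $m$. Families of this kind account for all accumulation of lengths (Theorem 2), and we count their members asymptotically (Theorem 3). Our main result is that the number of periodic orbits in a window of fixed width grows doubly exponentially (Theorem 4). The reason is that an orbit can cube its number of reflections each time it travels a distance 12. The exponent obtained with a cutoff diverges with the cutoff (Theorem 5). Superexponential growth is known for generic maps in Newhouse domains [12], where it comes from degenerate orbits. Here all periodic orbits are hyperbolic [7].

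Sec. 2 treats the geometry and the motion along the wall. Sec. 3 derives the cubic law. Sec. 4 describes the accumulating families, and sec. 5 the growth of the length spectrum.

# 2 The cardioid billiard

We use half the polar angle, $t\in[-\pi/2,\pi/2]$. The boundary point, its distance from the cusp, the arc length and the unit tangent are
$$z(t)=\rho(t)e^{2it},\qquad \rho=2\cos^2t=2-\frac{s^2}{8},\qquad s=4\sin t,\qquad T=ie^{3it}. \tag{1}$$
The values $t=\pm\pi/2$ are the two sides of the cusp. An *orbit* is a doubly infinite trajectory that never meets the cusp. A chord gets the letter $B$ if $t$ increases along it and $A$ otherwise. Periodic orbits are oriented, and only primitive ones are counted.

The letters $C,c$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Terms $o(1)$ tend to zero as the numbers of reflections involved tend to infinity, uniformly in all other data.

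## 2.1 Chords and angles

Let $\theta\in(0,\pi)$ be the angle between $T$ and the trajectory at a reflection. The sign of the angular momentum about the cusp shows that
$$\text{the outgoing letter is }B\iff\theta<\tfrac\pi2-t,\qquad \text{the incoming letter is }B\iff\theta<\tfrac\pi2+t. \tag{2}$$

For $t<t'$ put $x=(t+t')/2$ and $y=t'-t$. We call $y$ the *step*. The chord lies in the table if $y<\pi/2$, because a sector of the table with opening less than $\pi$ is convex. It meets the cusp if $y=\pi/2$, and for larger $y$ it leaves the table. From $z=(1+e^{2it})^2/2$ we get
$$z(t')-z(t)=4i\sin y\;e^{3ix}\left(\cos^2\tfrac y2\cos x-i\sin^2\tfrac y2\sin x\right). \tag{3}$$
For $y\le\pi/2$ the angles $\theta^-$ at $t$ and $\theta^+$ at $t'$, and the length $l$ of the chord, are therefore
$$\theta^\pm=\tfrac32y\pm\eta,\qquad \tan\eta=\tan x\,\tan^2\tfrac y2,\qquad l=(s'-s)\frac{\cos^3(y/2)}{\cos\eta}. \tag{4}$$
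The reversed chord has angles $\pi-\theta^\pm$. Since $|\tan x|\le\cot(y/2)$, we have
$$|\eta|\le y/2,\qquad y\le\theta^\pm\le2y. \tag{5}$$

A reflection at which the letter changes is called a *turn*.

**Lemma 1.** *A piece of orbit of length $r$ contains at most $5r+2$ turns. A periodic orbit of length $l$ has at most $5l$ turns.*

*Proof.* By (5), a chord with step below $\pi/4$ has both angles below $\pi/2$ if its letter is $B$, and above $\pi/2$ if it is $A$. So one of the two chords at a turn has step at least $\pi/4$. By (3) its length is at least $2\sin y\,(1-\cos y)\ge\sqrt2-1>2/5$. Each chord serves at most two turns. ∎

## 2.2 The Lagrangian

We extend the chord length to all pairs by letting the path bend at the cusp:
$$d(t,t')=\begin{cases}|z(t')-z(t)|,&|t'-t|\le\pi/2,\\ \rho(t)+\rho(t'),&|t'-t|\ge\pi/2.\end{cases}$$
For $y\ge\pi/2$ put $\theta^-=\pi/2-t$ and $\theta^+=\pi/2+t'$. At $y=\pi/2$ this agrees with (4). Hence $d$ is $C^1$ on the closed triangle $-4\le s\le s'\le4$, with
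$$\partial_sd=-\cos\theta^-,\qquad \partial_{s'}d=\cos\theta^+. \tag{6}$$
Off the diagonal we have $d<s'-s$.

**Lemma 2.** *As a function of $(s,s')$, $d$ is strictly concave along every segment of the triangle that is not contained in the diagonal.*

*Proof.* For $y>\pi/2$ the Hessian is $-\frac14\mathrm{Id}$ by (1). For $0<y<\pi/2$ it is negative definite by Wojtkowski's condition [4], [7, sec. 2.2], which we check directly. With $P=\tan x$ and $Q=\tan(y/2)$ we have $Q\le1$ and $|PQ|\le1$, so
$$\eta_x=\frac{Q^2(1+P^2)}{1+P^2Q^4}>0,\qquad |\eta_y|=\frac{|PQ|(1+Q^2)}{1+P^2Q^4}\le1 .$$
Differentiating (6) gives
$$\partial_{s'}^2d=-\frac{\sin\theta^+}{4\cos t'}\left(\frac32+\frac{\eta_x}{2}+\eta_y\right)<0,\qquad \det D^2d=\frac{3\eta_x\sin\theta^-\sin\theta^+}{16\cos t\cos t'}>0 .$$
The curve $y=\pi/2$ lies on the circle $s^2+s'^2=16$ and meets a segment at most twice. Since $d$ is $C^1$, the claim follows in the open triangle. On the edges $s'=4$ and $s=-4$ the function is $2-s^2/8$ and $2-s'^2/8$. ∎

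Two periodic orbits with the same code are critical points of the same concave function $\sum d$. By Lemma 2 they coincide. This is the known uniqueness of the coding [9, 10].

## 2.3 Motion along the wall

A *run* of $n$ steps is a sequence $t_0<\dots<t_n$ with steps $y_i=t_i-t_{i-1}<\pi/2$ that obeys the reflection law at $t_1,\dots,t_{n-1}$. Let $\theta_0$ and $\theta_n$ be the angles at its ends. The numbers $\pi/2+t_0$ and $\pi/2-t_n$ are its *gaps*. The run is *full* if at each end the angle is at least the gap.

By (2), a maximal string $B^n$ in the code of an orbit is a full run. Strings $A^n$ are treated by the reflection $t\mapsto-t$ and are also called runs. Put
$$I=\int_{-\pi/2}^{\pi/2}\cos^{1/3}t\,dt=\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(7/6)},\qquad \Lambda=\tfrac32I^3 .$$

**Lemma 3.** *No orbit contains an infinite run. For full runs, $\theta_0\asymp\theta_n\asymp n^{-3/4}$, the gaps are $O(n^{-3/4})$, and*
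$$\sum_{i=1}^n\big(s_i-s_{i-1}-d(t_{i-1},t_i)\big)=(\Lambda+o(1))\,n^{-2}. \tag{7}$$

For smooth convex tables a law of the form (7) is due to Marvizi and Melrose [13]. The quantity $J_i$ below is Lazutkin's adiabatic invariant [14]. We need to control it up to the cusp, where the curvature is unbounded.

*Proof.* Let $x_i$ and $\eta_i$ belong to the $i$-th step, and put
$$c_i=\cos x_i,\qquad e_i=y_i/c_i,\qquad J_i=y_ic_i^{1/3}.$$
Since $c_i\ge\sin(y_i/2)$, we have $e_i\le\pi$. By (5), consecutive steps differ by a factor at most 2. It follows that consecutive $c_i$ are comparable too. The reflection law reads
$$y_{i+1}-y_i=\tfrac23(\eta_i+\eta_{i+1}). \tag{8}$$

Suppose $e_i$ is small. By (4) we have $\eta_i=O(y_ie_i)$ and likewise for $\eta_{i+1}$, so $y_{i+1}/y_i=1+O(e_i)$. Then both $\eta_i$ and $\eta_{i+1}$ equal $\frac14y_i^2\tan x_i+O(y_ie_i^2)$. Hence
$$\frac{y_{i+1}}{y_i}=1+\tfrac13y_i\tan x_i+O(e_i^2),\qquad \frac{c_{i+1}}{c_i}=1-y_i\tan x_i+O(e_i^2).$$
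This gives $|\log(J_{i+1}/J_i)|\le Ce_i^2$. If $e_i$ is not small, the same bound follows from comparability.

By (8) the steps increase where $x_i\ge0$. With $v_i=\pi/2-x_i\asymp c_i$ we get, for $x_q\ge0$,
$$\sum_{i\le q,\;x_i\ge0}e_i^2\le Cy_q\sum_{i\le q,\;x_i\ge0}\frac{y_i}{v_i^2}\le Cy_q\int_{v_q}^{\pi}\frac{dv}{v^2}\le Ce_q .$$
The half $x_i\le0$ is symmetric. Therefore
$$\sum_ie_i^2\le C,\qquad |\log(J_p/J_q)|\le C(e_p+e_q)\quad\text{for all }p,q. \tag{9}$$
So all $J_i$ are comparable. Since $\sum J_i\le\pi$, runs are finite.

In a full run the last gap is at most $\theta_n\le2y_n$. Thus $c_n\asymp y_n$ and $J_n\asymp y_n^{4/3}$, and likewise $J_1\asymp y_1^{4/3}$. Moreover $\sum J_i\ge c$. Indeed, either some step is bounded below and $J_i\ge cy_i^{4/3}$, or all steps and both gaps are small and $\sum J_i$ is a Riemann sum for $I$. Hence $J_i\asymp1/n$, and the statements on angles and gaps follow. All steps are $O(n^{-3/4})$, so $\sum J_i\to I$.

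Use (9) with an index $p$ for which $e_p$ is smallest. Since $\sum e_i\le C\sqrt n$, we obtain $\sum J_i=J_p\,(n+O(\sqrt n))$, and therefore
$$|\log(nJ_i/I)|\le Ce_i+o(1). \tag{10}$$
Finally, by (4) the $i$-th term of (7) is $\frac32J_i^3(1+O(e_i^2))$. Summing with (10) gives (7). ∎

Near the cusp the dynamics has a scaling limit. For $q\ge1$ define positive numbers $U_i$ by
$$U_0=1,\qquad \frac{2U_1^2}{1+U_1}=1+q,\qquad \frac{U_{i+1}^2}{U_i+U_{i+1}}+\frac{U_{i-1}^2}{U_{i-1}+U_i}=U_i . \tag{11}$$

**Lemma 4.** *Suppose there is a sequence of full runs with $n\to\infty$, last gap $u>0$, and $\theta_n/u\to q$. Then $\lambda_q=\lim U_i^{4/3}/i$ exists and is positive, and*
$$n^{3/4}u\to a_q:=\big(4I/3\lambda_q\big)^{3/4}.$$

*Proof.* For a step from $\pi/2-v'$ to $\pi/2-v$ with $0\le v<v'\to0$, (4) gives
$$\theta^+=\frac{2v'^2}{v+v'}-v+o(v'),\qquad \theta^-=v'-\frac{2v^2}{v+v'}+o(v').$$
For fixed $i$ we have $\pi/2-t_{n-i}=O(u)$. The end condition and the reflection law then show inductively that $(\pi/2-t_{n-i})/u\to U_i$. With $\bar U_i=(U_i+U_{i+1})/2$ it follows that
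$$e_{n-i}\to E_i=(U_{i+1}-U_i)/\bar U_i,\qquad J_{n-i}/u^{4/3}\to\bar J_i=E_i\bar U_i^{4/3}.$$
Since $J_{n-i}\asymp1/n\asymp u^{4/3}$, we have $\bar J_i\asymp1$. This forces $U_i\to\infty$ and $E_i\to0$.

Let $\nu\in(0,\infty)$ be any limit point of $nu^{4/3}$. By (10), $|\log(\nu\bar J_i/I)|\le CE_i$. So $\bar J_i\to I/\nu$, and $U_{i+1}^{4/3}-U_i^{4/3}\to4I/3\nu$. This shows that $\lambda_q$ exists and that $\nu=4I/3\lambda_q$. ∎

We need the values $q=1$, where $U_1=(1+\sqrt5)/2$, and $q=3$, where $U_1=1+\sqrt3$. Runs of both kinds are constructed in sec. 3.2. The constant of the cubic law is
$$K=\left(\frac{a_1}{a_3^3}\right)^{4/3}=\frac{9\,\lambda_3^3}{16\,I^2\lambda_1}. \tag{12}$$

# 3 Symbolic dynamics

## 3.1 Blocks

A block $F_n$ or $G_n$ consists of $n+2$ chords, and $n$ is its *index*. The block $F_n$ leads from a point $a$ through a run $t_0,\dots,t_n$ to a point $b$. Its length is
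$$\Phi=d(a,t_0)+\sum_{i=1}^nd(t_{i-1},t_i)+d(t_n,b).$$
By (1) this can be written as
$$\Phi=\rho(a)+\rho(b)+8-D, \tag{13}$$
where
$$\begin{aligned}D={}&\frac{(4+s_0)^2+(4-s_n)^2}{8}+\sum_{i=1}^n\big(s_i-s_{i-1}-d(t_{i-1},t_i)\big)\\&+\big[\rho(a)+\rho(t_0)-d(a,t_0)\big]+\big[\rho(b)+\rho(t_n)-d(t_n,b)\big].\end{aligned}$$
Every term of $D$ is non-negative, so a block is shorter than 12. We call $12-\Phi$ its *deficit*.

Next we examine the chord that joins the end of a run to the far side of the table. Let $t=\sigma(\pi/2-u)$ with $\sigma=\pm1$ and $u\ge0$ small. Let $|b|\le1$ and $w=u+\sigma b$. The step between $t$ and $b$ is $\pi/2-w$. If $w>0$, let $\chi$ be the angle at $z(b)$ of the triangle $0,z(b),z(t)$, so that
$$\tan\chi=\frac{\rho(t)\sin2w}{\rho(b)+\rho(t)\cos2w}.$$
If $w\le0$, put $\chi=0$. With $w_+=\max(w,0)$, (6) and the cosine rule give
$$\chi=2u^2w_+\big(1+O(u^2+b^2)\big),\qquad \frac{\partial d(t,b)}{\partial s(b)}=-\sin(b+\sigma\chi),\qquad \rho(t)+\rho(b)-d(t,b)\le4\rho(t)\sin^2w . \tag{14}$$
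For $w>0$ and $\sigma=1$, the chord from $t$ to $b$ has direction $e^{i(2b-\chi)}$, while $T=e^{-3iu}$. So for either sign of $\sigma$ the chord meets the wall at $z(t)$ at the angle
$$3u+2\sigma b-\chi. \tag{15}$$

**Lemma 5.** *Let $t=\sigma(\pi/2-u)$ and $t'=\sigma'(\pi/2-v)$ with $u,v$ small. Then $d(t,b)+d(b,t')$ does not attain its maximum over $|b|\le1$ at $b=\pm1$. At a critical point,*
$$b=-\sigma u^3-\sigma'v^3+o(u^3+v^3)\qquad(u,v\to0). \tag{16}$$

*Proof.* By (14) the derivative has the sign of $-(2b+\sigma\chi+\sigma'\chi')$. At $b=\pm1$ this is the sign of $-b$. At a zero, the estimate for $\chi$ first gives $|b|\le C(u^3+v^3)$, and then (16). ∎

**Lemma 6.** *There are $N_0\ge3$ and $\kappa\in(0,1)$ such that the following holds in every orbit. The block containing a maximal run of $n\ge N_0$ letters has end points $a,b=O(n^{-3/4})$. It is immediately preceded and followed by blocks of index at least $\kappa n^{1/3}$. Its deficit is*
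$$2\sin^2a+2\sin^2b+(\Lambda+o(1))n^{-2}=O(n^{-3/2}). \tag{17}$$

*Proof.* By symmetry it suffices to consider the right end of a run $B^n$. Its gap $u$ and its angle $\theta_n$ are $O(n^{-3/4})$. The next chord has the letter $A$ and a step $y<\pi/2$, and $\theta_n\ge\pi-2y$ by (5). Hence it ends at a point $b$ with $-u<b\le\theta_n/2$.

After the reflection at $b$ the direction is $-e^{i(4b+\chi)}$. So the next point $t'$ satisfies
$$\operatorname{Im}z(t')=4\cos^3t'\sin t'=O(n^{-3/4}).$$
The angle at $b$ is close to $\pi/2$, so $|t'|\ge1/2$ by (5). Therefore $t'=\sigma'(\pi/2-v)$ with $v=O(n^{-1/4})$. By (15) the chord meets the wall at $t'$ at an angle $O(n^{-1/4})$.

By (2) a new maximal run starts at $t'$. The code is $B^nAAB^mA$ if $\sigma'=-1$ and $B^nABA^mB$ if $\sigma'=1$. Lemma 3 gives $m^{-3/4}\le Cn^{-1/4}$, as claimed.

In $D$, the first term and the two brackets are $O(n^{-3})$, by Lemma 3 and (14). So (17) follows from (13) and (7). ∎

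The proof also shows that the two letters on either side of such a run belong to runs of at most two letters. Consequently blocks of index at least $N_0$ never overlap.

## 3.2 The variational problem for one block

Fix $a\in[-1,\pi/2]$ and $b\in[-\pi/2,1]$. We maximize $\Phi$ over
$$-\pi/2\le t_0\le\dots\le t_n\le\pi/2,\qquad t_0\le a,\qquad t_n\ge b .$$
In the variables $s_i$ this is a concave problem on a convex set. We call the right end *regular* if $t_n<\pi/2$, $t_n-b<\pi/2$, and the reflection law holds at $t_n$. Regularity of the left end is defined symmetrically.

**Lemma 7.** *For large $n$ the maximizer is unique and is a full run. There are numbers $w_n(a)=(a_1+o(1))n^{-3/4}$ such that, for $|b|\le1$, its right end is regular if and only if*
$$-w_n(a)<b<w_{n-1}(a). \tag{18}$$
*The symmetric statement holds at the left end.*

*Proof.* Equally spaced points from $-\pi/2$ to $\pi/2$ have $D=O(n^{-2})$ by (4). So the same bound holds for a maximizer. By (13) its gaps and all its steps are then small, and the constraints involving $a$ and $b$ are inactive.

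No two points coincide. Otherwise we could delete one of them and insert a new point inside a non-zero step, which increases $\Phi$. Thus the maximizer is a run, and it is unique by Lemma 2.

Let $u=\pi/2-t_n$. The derivative of $\Phi$ in $s_n$ is $\cos\theta_n+\cos\theta^+(b,t_n)$. It vanishes if $u>0$ and is non-negative if $u=0$. There are three possibilities:

- **(r)** $u>0$ and $b>-u$. The end is regular, and $\theta_n>u$ by (2).
- **(f)** $u>0$, $b\le-u$, and $\theta_n=u$.
- **(s)** $u=0$ and $\theta_n=2y_n\le2b$.

In each case $\theta_n\ge u$, and the same argument applies at the left end. So the run is full. Conversely, by concavity, a run that satisfies one of these conditions at each end is the maximizer.

For $b=-\pi/2$ only (f) can occur. Let $w_n(a)$ be the gap $u$ of that maximizer. Lemma 4 with $q=1$ gives its asymptotics.

For general $b$, the conditions in case (f) are those of the problem with $b=-\pi/2$, together with $b\le-u$. So (f) occurs exactly when $b\le-w_n(a)$.

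In case (s) the reflection law at $t_{n-1}$ says that the angle there equals $y_n=\pi/2-t_{n-1}$. This means that $t_0,\dots,t_{n-1}$ is the maximizer with $n-1$ steps and $b=-\pi/2$. The remaining condition is $y_n\le b$. So (s) occurs exactly when $b\ge w_{n-1}(a)$. ∎

For $b=0$ the end is regular, and (15) gives $\theta_n/u\to3$. So $\lambda_1$ and $\lambda_3$ both exist, and $K$ is well defined.

## 3.3 The cubic law

**Theorem 1.** *For every $\varepsilon\in(0,K)$ there is an $N$ with the following properties.*

*(i) Consider a cyclic word made of blocks $F_n$, $G_n$ with all indices at least $N$. Suppose that $n\le(K-\varepsilon)m^3$ whenever $n$ and $m$ are the indices of adjacent blocks, in either order. Then the word is the code of exactly one closed orbit.*

*(ii) No orbit contains two adjacent blocks, in either order, with indices $m\ge N$ and $n\ge(K+\varepsilon)m^3$.*

*Proof.* Consider two adjacent blocks with large indices $n$ and $m$ and with end points in $[-1,1]$. Suppose that their runs are maximizers in the sense of Lemma 7, and that their common end point $b$ is critical in the sense of Lemma 5. Let $u$ and $v$ be the gaps of the two runs next to $b$, and put $r=n/m^3$. By (16) and Lemma 3,
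$$|b|\le C(n^{-9/4}+m^{-9/4})=C\,(n^{-3/2}+r^{3/4})\,n^{-3/4}. \tag{19}$$
Hence there is an $r_0>0$ such that for $r\le r_0$ the end of the $n$-run is regular, by (18).

Now let $r\ge r_0$. Then $b=O(m^{-9/4})$, so the end of the $m$-run is regular. By (15) its angle is $3v+O(m^{-9/4})$, and by Lemma 3 this angle is $\asymp m^{-3/4}$. The ratio of angle to gap therefore tends to 3. Lemma 4 gives $v=(a_3+o(1))m^{-3/4}$. Since $u^3=o(v^3)$, (16) and (12) give
$$|b|=(a_3^3+o(1))\,m^{-9/4}=(1+o(1))\,(r/K)^{3/4}\,a_1n^{-3/4}. \tag{20}$$
Compare this with (18). For large $N$, the end of the $n$-run at $b$ is regular if $r\le K-\varepsilon$ and is not regular if $r\ge K+\varepsilon$.

To prove (i), maximize the sum of the functions $\Phi$ of all blocks over all points, with the end points of the blocks restricted to $[-1,1]$. A maximum exists by compactness. Each run is then the maximizer for its own end points, so its gaps are small. By Lemma 5 each end point is interior and critical. By the above, all ends are regular. So every chord lies in the table and avoids the cusp, and the reflection law holds at every point. Uniqueness was shown in sec. 2.2.

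To prove (ii), note that in an orbit the end points of both blocks are small by Lemma 6. The runs are critical points of concave functions and hence maximizers. The common end point is critical, and all ends are regular. This excludes $r\ge K+\varepsilon$. ∎

The sign in (16) identifies the mechanism. Two blocks of the same type fail by (s), and two blocks of different type fail by (f). These are the $s$- and $f$-pruning of [7]. The constant $K$ is the same for both.

In the symbol plane $(\delta,\gamma)$ of [7], the word $F_mG_n$, with the dot placed before $A^n$, is a cell with $\frac34-\delta\asymp2^{-m}$ and $\gamma\asymp2^{-n}$. So the boundary between allowed and forbidden cells approaches the point $(\frac34,0)$ along
$$\log_2\frac1\gamma\sim K\left(\log_2\frac1{3/4-\delta}\right)^3 .$$

For large $m$, the word $F_m$ can be followed by $F_n$ with $n=\lfloor Km^3/2\rfloor$, but by no $F_n$ with $n\ge2Km^3$. There are therefore infinitely many follower sets, and the shift space generated by the codes is not sofic [15, sec. 3.2]. No finite Markov graph describes it exactly.

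# 4 Periodic orbits

## 4.1 Families of periodic orbits

Define the *height* of a run of $n$ letters, and of its block, by $h=\log(\kappa^{-3/2}n)$. By Lemma 6, the neighbours of a block of large height $h$ have height at least $h/3$, and its deficit is $O(e^{-h})$.

We iterate this. Let $H$ be large and $j\ge0$. A run of height at least $H3^j$ lies in the middle of $2j+1$ consecutive blocks, and the $i$-th block on either side has height at least $H3^{j-i}$. We call these blocks a *cascade of order $j$*. In a periodic orbit a cascade may wrap around. Its total deficit is at most
$$C\sum_{i\ge0}e^{-H3^i}, \tag{21}$$
which tends to zero as $H\to\infty$, uniformly in $j$.

**Theorem 2.** *(i) A periodic orbit made of $k$ blocks with indices $n_1,\dots,n_k$ has length*
$$l=12k-(\Lambda+o(1))\sum_jn_j^{-2}\qquad(\min n_j\to\infty), \tag{22}$$
*uniformly in $k$.*

*(ii) For any $L$ and $N$, all but finitely many periodic orbits of length at most $L$ are made of blocks with all indices at least $N$.*

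*(iii) The accumulation points of the length spectrum are exactly $12,24,36,\dots$, and they are approached only from below. Every length has finite multiplicity.*

*Proof.* By (19), the common end point of blocks with indices $n,m$ satisfies $b^2=o(n^{-2}+m^{-2})$. Summing (17) gives (i).

By Lemma 1 and the uniqueness of the coding, only finitely many orbits of length at most $L$ have all runs below a given bound. Every other orbit of length at most $L$ contains a cascade longer than $L$, with $H$ as large as we please. This cascade covers the orbit, which proves (ii).

By (i) and (ii), any infinite sequence of distinct orbits of bounded length has a subsequence whose lengths tend to a multiple of 12 strictly from below. By Theorem 1, the orbits $\overline{F_n^{\,k-1}F_{n+1}}$ exist for large $n$, and their lengths tend to $12k$. ∎

In particular, $\overline{A^nBB}=\overline{G_n}$ exists for all large $n$ and has length $12-(\Lambda+o(1))n^{-2}$. Every other family $\overline{A^n\omega}$, with $\omega$ fixed and beginning and ending in $B$, is eventually pruned. Indeed, by Lemma 6 the block $G_n$ must be followed by a block of unbounded index, and this can only be $G_n$ itself. This confirms the observation made in [7].

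## 4.2 Counting near an accumulation point

For $j\in\mathbb Z/k\mathbb Z$ let $|j|$ be the cyclic distance from 0. Put
$$p_k=\sum_j3^{|j|}=\begin{cases}3^{(k+1)/2}-2,&k\text{ odd},\\ 2\cdot3^{k/2}-2,&k\text{ even}.\end{cases}$$
Let $V_k$ be the volume of the set of $\xi\in(0,\infty)^k$ such that $\xi_0\le1$, and $\xi_j\le K\xi_i^3$ whenever $i,j$ are adjacent and $|j|=|i|+1$.

**Theorem 3.** *As $\varepsilon\to0$, the number of periodic orbits with length in $[12k-1,\,12k-\varepsilon]$ is asymptotic to*
$$2^kV_k\,(\Lambda/\varepsilon)^{p_k/2}.$$

For $k=1$ this is $2\sqrt{\Lambda/\varepsilon}$, and for $k=2$ it is $K\Lambda^2\varepsilon^{-2}$. The exponents $p_k$ begin $1,4,7,16,25$.

*Proof.* By Theorem 2, up to finitely many exceptions these orbits consist of $k$ blocks of large index. Place a smallest index at position 0. Put $R=\sqrt{\Lambda/\varepsilon}$ and $\xi_j=n_j/R^{3^{|j|}}$.

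By (22) we have $\xi_0\le C_k$, and then by Lemma 6 all $\xi_j$ are bounded by a constant depending on $k$. So the words in which some $\xi_j$ is below a small number $\beta$ number $O(\beta R^{p_k})$.

In the remaining words, $n_0$ is much smaller than every other index. They are therefore primitive, and each is counted once. By (22) the condition on the length becomes $\xi_0\le1+o(1)$. By Theorem 1 the condition for existence becomes $\xi_j\le(K+o(1))\xi_i^3$ for adjacent $i,j$ with $|j|=|i|+1$. The other inequalities between adjacent indices hold automatically. Each block can be of type $F$ or $G$. Counting lattice points and letting $\beta\to0$ gives the result. ∎

# 5 Global properties of the length spectrum

## 5.1 Proliferation of periodic orbits

The full counting function is infinite from length 12 on. For $0<\Delta\le1$, let $\mathcal N_\Delta(L)$ be the number of periodic orbits of length at most $L$ whose length lies in none of the intervals $(12k-\Delta,12k)$. By Theorem 2 it is finite, since only finitely many members of each accumulating family remain.

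**Theorem 4.** *For every $\Delta\in(0,1]$ there are $c,C>0$ such that, for all large $L$,*
$$\exp\!\big(c\,3^{L/24}\big)\le\mathcal N_\Delta(L)\le\exp\!\big(C\,3^{L/24}\big).$$
*Moreover, for all large $L$ the window $[L-\Delta,L]$ contains the lengths of at least $\exp(c\,3^{L/24})$ periodic orbits.*

*Proof of the lower bounds.* Choose $k$ such that $g=12k-(L-\Delta/2)$ lies in $[1,13)$. Let $N$ be large, depending only on $\Delta$, and put $p=\lfloor gN^2/\Lambda\rfloor$. Define
$$M_0=N,\qquad M_{i+1}=\tfrac K4M_i^3 .$$
With $\mu=\sqrt K/2$ this means $\mu M_i=(\mu N)^{3^i}$.

We form cyclic words of $k$ blocks of type $F$. The first $p$ have index $N$. Among the remaining $k-p$ blocks, the $r$-th has any index in $[M_i,2M_i]$, where $i=\min(r,\,k-p+1-r)$.

Adjacent indices satisfy $n\le\frac K2m^3$, so by Theorem 1 each word is the code of an orbit. The single stretch of indices $N$ shows that the words are primitive and cyclically distinct. We have $\sum n_j^{-2}=g/\Lambda+O(N^{-2})$. So by (22), for large $N$ the length differs from $12k-g=L-\Delta/2$ by less than $\Delta/2$.

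Since $k\ge L/12$ and $p$ is bounded in terms of $\Delta$, the largest level $i$ is at least $L/24-O(1)$. The block at that level alone offers at least $M_i/2\ge\exp(c\,3^{L/24})$ choices. This proves the statement on windows. Applying it to a window below $L$, at bounded distance from $L$, that misses the excluded intervals gives the lower bound on $\mathcal N_\Delta(L)$.

*Proof of the upper bound.* Fix $H$ so large that (21) is less than $\Delta/2$. Take an orbit counted by $\mathcal N_\Delta(L)$, and view it as a circle of circumference $l\le L$.

Two cascades cannot cover this circle. If they did, the orbit would consist of non-overlapping blocks with total deficit in $(0,\Delta)$, and its length would be excluded.

Mark the first point of each maximal run, and let $P_0$ be the mark of a longest run. Consider a run of height $h$ whose mark is at distance $r\le l/2$ from $P_0$. Suppose that $H3^j\le h<H3^{j+1}$ with $j\ge0$. Then this run and the longest run both carry cascades of order $j$. These cover the arcs of radius $12j-\frac12$ about the two marks. They do not cover the circle, so $l-r>24j-1$. Therefore
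$$h\le3H\cdot3^{(l-r+1)/24}.$$
This inequality holds trivially if $h<H$.

By Lemma 1 an arc of length one contains at most seven marks. Summing a geometric series, we find that the run lengths $n_1,\dots,n_R$ of the orbit satisfy
$$\sum_{i=1}^R\log n_i\le X:=C\,3^{L/24},\qquad R\le5L .$$
For given $R$, the number of such sequences is at most
$$e^{2X}\sum_{n_1,\dots,n_R\ge1}(n_1\cdots n_R)^{-2}=e^{2X}(\pi^2/6)^R .$$
The run lengths and the first letter determine the code, and the code determines the orbit. Summing over $R\le5L$ completes the proof. ∎

## 5.2 A cutoff on the code

In [7] the accumulating families are removed by restricting the code instead of the length. Let $\mathcal N^{(M)}(L)$ count the periodic orbits of length at most $L$ with no run of more than $M$ letters. The function $\mathcal N_{\rm reg}$ of [7] is the case $M=5$.

**Theorem 5.** *The lower and the upper limit of $L^{-1}\log\mathcal N^{(M)}(L)$ as $L\to\infty$ are both equal to*
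$$\tfrac1{12}\log2M+o(1)\qquad(M\to\infty).$$

*Proof.* For large $M$, every cyclic word of blocks with indices in $[\sqrt M,M]$ satisfies the condition of Theorem 1(i). There are $2M(1+o(1))$ such blocks, and a word of $\lfloor L/12\rfloor$ of them has length less than $L$. Passing to primitive cyclic classes does not change the exponential rate. This gives the lower bound.

For the upper bound, call a block *long* if its index is at least $\log M$. Removing the long blocks from a periodic orbit leaves a number of stretches. Cut these at their turns into *pieces*. Each piece is one letter repeated at most $\log M$ times.

By Lemma 6, a stretch is either the whole orbit or begins with a block of length at least 11. By Lemma 1, a stretch of length $r$ therefore has at most $6r$ pieces. So by (17), an orbit with $p$ long blocks and $q$ pieces has length at least
$$p\,\big(12-C(\log M)^{-3/2}\big)+q/6 .$$
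Fix $\beta>0$ and put $\tau=(\log2M+\beta)/12$. Summing over all sequences of long blocks and pieces gives
$$\sum_{\text{orbits}}e^{-\tau l}\le\sum_{j\ge1}\Big(2M\,e^{-\tau(12-C(\log M)^{-3/2})}+2\log M\;e^{-\tau/6}\Big)^j .$$
The bracket tends to $e^{-\beta}<1$ as $M\to\infty$. So for large $M$ the sum converges, and $\mathcal N^{(M)}(L)=O(e^{\tau L})$. Since $\beta$ is arbitrary, the theorem follows. ∎

Thus the fitted value $\tau\approx0.345$ of [7] can describe a given cutoff or a finite range of lengths. It is not an asymptotic growth rate of the full billiard.

# 6 Summary

A whispering gallery passage with $n$ reflections can be entered and left only at angles $O(n^{-3/4})$ to the symmetry axis. A neighbouring passage with $m$ reflections tilts the connecting chord by an angle of order $m^{-9/4}$. Balancing the two gives the cubic law, with the sharp constant (12).

From this law we obtained all accumulation points of the length spectrum and the asymptotic number of orbits at each. We also obtained the growth law $\log\log\mathcal N_\Delta(L)=\frac{\log3}{24}L+O(1)$. Here 3 is the exponent of the cubic law, and 24 is the length needed to go one step up a cascade and one step down again.

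Our results concern large indices, and we have not made the threshold $N$ of Theorem 1 explicit. The existence of $\overline{A^nBB}$ for each small $n$, and the shape of the pruning front away from its end points, are not treated here.
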